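\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Solitary waves with a point vortex]{Capillary--gravity solitary waves with a point vortex: uniform bounds, absence of splitting, and existence of folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du and Zou constructed a global curve of deep-water capillary--gravity solitary waves carrying a point vortex of fixed circulation. Their theorem allows the waves to split into separated solitary profiles, to return to zero speed, or to become singular. We exclude these three possibilities for all positive values of gravity, surface tension and circulation. Amplitude, curvature and surface velocity are bounded on the entire solution set, and there is exactly one solution at each small speed. A balance of horizontal forces upgrades local convergence to a subcritical solitary wave to strong convergence, without any energy bound. The far end of the curve can therefore accumulate only at smooth waves which have a vertical tangent, fail to decay, or travel at the minimum phase speed. For small circulation we also prove that the curve contains a simple speed fold, and we locate it.
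\end{abstract}

\maketitle

\section{Introduction}

We study steady two-dimensional waves on infinitely deep water, with gravity $g>0$ and surface tension $\sigma>0$, which carry one submerged point vortex of circulation $\Gamma>0$. The surface is an even graph, and the speed $W$ is below the minimum phase speed $c_{\min}=(4g\sigma)^{1/4}$. The question is how this family can end when it is continued from small speed at fixed $\Gamma$.

Shatah, Walsh and Zeng \cite{SWZ} constructed such waves for small circulation, and Slease, Walsh and Zhong \cite{SlWZ} recently treated small waves in finite depth. For pure gravity waves in finite depth, Chen, Varholm, Walsh and Wheeler \cite{CVWW} obtained a global curve whose compactness rests on monotonicity. This tool is generally unavailable with surface tension; compare the periodic theory of Wahl\'en and Weber \cite{WW}. The closest work is that of Du and Zou, who built a small-speed branch for every $\Gamma$ \cite{DZ1} and continued it globally \cite{DZ2}. They describe how compactness could fail and what would happen at a fold, and they leave open whether either occurs.

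Our compactness argument is motivated by the dipole far field of a deep-water solitary wave. For irrotational waves the dipole moment has a definite sign, as shown by Longuet-Higgins \cite{LH} and Wheeler \cite{Wh}; see \cite{CWW} for localized vorticity. We show that distant parts of a wave consequently exert forces of one sign on each other, so that they cannot be in equilibrium. We measure these forces with a deep-water version of the flow force flux function of Kozlov, Lokharu and Wheeler \cite{KLW}; see also \cite{HW}.

Turning points below $c_{\min}$ are known from numerical and model studies of waves forced by a prescribed pressure \cite{VD,CDAD}, and a forced Schr\"odinger equation describes the analogous effect for ice plates \cite{PD}. Our fold proof adapts the frequency cut-off reduction of \cite{Gr,BGW} to the forcing exerted by a free vortex close to the surface.

\subsection{Main results}

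We use the formulation of \cite{DZ2}. Fix $s>\frac12$. For real even $Y\in H^{s+2}(\R)$, let $Z$ be holomorphic in $\Pi_-=\{z=x+iy:y<0\}$, with $\im Z=Y$ on $\R$ and $Z(z)-z\to0$ at infinity. On $\R$,
\[
Z'=1+|D|Y+iY'=\rho e^{i\theta}.
\]
If $c_Y:=\inf(1+|D|Y)>0$, then $Z$ maps $\Pi_-$ conformally onto the region below a graph $\eta$, whose curvature is $\kappa=-\theta'/\rho$. The vortex is at $Z(-ia)$, where $a>0$. Put
\[
q(z)=W-\frac{\Gamma a}{\pi(z^2+a^2)},\qquad E_ah=(e^{-a|D|}h)(0).
\]
Bernoulli's law and the equilibrium of the vortex read
\begin{equation}\label{1-1}
\begin{aligned}
B&:=gY+\sigma\kappa+\frac{q^2}{2\rho^2}-\frac{W^2}2=0,\\
P&:=W-\frac{\Gamma}{4\pi a}-\frac{\Gamma}{4\pi}\frac{E_a(Y'')}{1+E_a(|D|Y)}=0.
\end{aligned}
\end{equation}
Let $\mathscr S$ be the set of all solutions $(Y,a,W)$ with $c_Y>0$ and $0<W<c_{\min}$. Our starting point is the following result.

\begin{theoremA}[{\cite[Theorem 1.1]{DZ2}}]
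There is a continuous curve $\gamma(t)=(Y(t),a(t),W(t))\in\mathscr S$, $t>0$. For small $t$ it follows an initial arc $\{(Y_W,a_W,W):0<W<W_{\rm loc}\}\subset\mathscr S$, and $W(t)\to0$, $\|Y(t)\|_{H^{s+2}}\to0$ as $t\downarrow0$. For large $t$ it lies outside that arc. Moreover, one of the following holds.
\begin{enumerate}
\item[(I)] $\mathcal N_{\rm s}:=\|Y\|_{H^{s+2}}+c_Y^{-1}+W^{-1}+(c_{\min}-W)^{-1}\to\infty$ as $t\to\infty$.
\item[(II)] Along some $t_n\to\infty$, $\mathcal N_{\rm s}$ is bounded and $Y(t_n)$ has no convergent subsequence in $H^{s+2}$.
\end{enumerate}
\end{theoremA}

In case (II), Du and Zou show that irrotational solitary waves split off and move to infinity.

\smallskip
\noindent\textit{The end of the global curve.}
We say that a sequence in $\mathscr S$ \emph{converges locally} if $a_n\to a_\infty\in(0,\infty)$, $W_n\to W_\infty>0$, $Y_n\to Y_\infty$ in $C^\infty_{\rm loc}(\R)$, and $Z_n'\to Z_\infty'$ in $C^\infty_{\rm loc}(\overline{\Pi_-})$.

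\begin{theorem}[Global alternatives]\label{thm1-1}
Let $g,\sigma,\Gamma>0$. Alternative {\rm(II)} never occurs, $\liminf_{t\to\infty}W(t)>0$, and
\begin{equation}\label{1-2}
\|\eta'\|_{L^\infty}+\|\eta\|_{L^2}+\frac1{c_{\min}-W}\longrightarrow\infty\qquad\text{as }t\to\infty.
\end{equation}
Every sequence $t_n\to\infty$ has a subsequence along which $\gamma(t_n)$ converges locally to a smooth solution of \eqref{1-1}, with $Y_\infty$ and $\log Z_\infty'$ bounded. Exactly one of the following holds for this limit.
\begin{enumerate}
\item[(a)] $W_\infty<c_{\min}$, the convergence holds in every $H^j(\R)$, and the limit is a solitary wave with a vertical tangent.
\item[(b)] $W_\infty<c_{\min}$, and $Y_\infty$ does not tend to zero at infinity.
\item[(c)] $W_\infty=c_{\min}$.
\end{enumerate}
\end{theorem}

One would like to know that (a) always holds. We do not prove this: it remains open whether (b) or (c) can occur along $\gamma$.

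\smallskip
\noindent\textit{The whole solution set.}
Theorem~\ref{thm1-1} follows from statements about all solutions, whether or not they lie on $\gamma$.

\begin{theorem}[Uniform bounds, uniqueness and compactness]\label{thm1-2}
Let $g,\sigma,\Gamma>0$.
\begin{enumerate}
\item[(i)] There are constants $C,C_j$, depending only on $g,\sigma,\Gamma$ and $j\ge0$, such that every element of $\mathscr S$ satisfies
\begin{gather*}
\|Y\|_{L^\infty}\le C,\qquad \|\log Z'\|_{C^j(\overline{\Pi_-})}\le C_j,\qquad C^{-1}\le aW\le C,\\
\|Y\|_{H^j}\le C_j\bigl(\|Y\|_{L^2}+W^{3/2}\bigr).
\end{gather*}
\item[(ii)] There is $W_1>0$ such that every element of $\mathscr S$ with $W<W_1$ lies on the initial arc.
\item[(iii)] Suppose that a sequence in $\mathscr S$ converges locally, that $W_\infty<c_{\min}$, and that $Y_\infty(x)\to0$ as $|x|\to\infty$. Then $(1+x^2)|Y_n(x)|$ is uniformly bounded for large $n$, and $Y_n\to Y_\infty$ in every $H^j(\R)$.
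\end{enumerate}
\end{theorem}

No bound on the slope or on any integral norm is assumed here.

\smallskip
\noindent\textit{Existence of a fold.}
Where $D_YB:H^{s+2}_{\rm e}\to H^s_{\rm e}$ is invertible, $B=0$ determines $Y=Y(a,W)$. Let $L$ and $M$ be the derivatives of $P(Y(a,W),a,W)$ in $a$ and $W$. As in \cite{DZ2}, a solution is a \emph{simple fold} if $D_YB$ is invertible, $L=0$, $M\ne0$ and $\partial_aL\ne0$.

\begin{theorem}[A simple fold on the global curve]\label{thm1-3}
If $g\Gamma^4/\sigma^3$ is sufficiently small, then $\gamma$ passes through a simple fold, at which the speed has a local maximum $W_\star$. As $g\Gamma^4/\sigma^3\to0$,
\[
c_{\min}^2-W_\star^2=\Bigl(\frac{\sqrt{11}}{8\pi}+o(1)\Bigr)\frac{g\Gamma^2}{\sigma}.
\]
\end{theorem}

This supplies the hypothesis of \cite[Theorems 1.2 and 1.3(iii)]{DZ2}, which give a jump of the Morse index at a simple fold and the persistence of the fold for smooth vortex cores.

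\subsection{Notation and conventions}
We measure length in units of $(\sigma/g)^{1/2}$ and speed in units of $(g\sigma)^{1/4}$. Thus $g=\sigma=1$ and $c_{\min}^2=2$ from now on. The subscript ${\rm e}$ means even. We write $h=\int\hat h(\xi)e^{i\xi x}d\xi$, $\langle\xi\rangle=1+|\xi|$, and
\begin{gather*}
\zeta=Z'-1,\qquad \vartheta=\re Z',\qquad \log Z'=-\tau+i\theta,\qquad m(\xi)=1-W^2|\xi|+\xi^2,\\
k_r(x)=\frac{r}{\pi(x^2+r^2)},\qquad \alpha(r)=Z'(-ir),\qquad \alpha=\alpha(a),\qquad \beta=\frac{\Gamma^2}{4\pi\alpha}.
\end{gather*}
For real $h\in L^2+L^\infty$ and $z=x-ir\in\Pi_-$, set
\[
\mathcal Th(z)=-\frac1\pi\int_\R\frac{h(t)}{(z-t)^2}\,dt=(-\partial_r+i\partial_x)(k_r*h)(x).
\]
Then $|\mathcal Th|\le\|h\|_{L^\infty}/r$ and $\zeta=\mathcal TY$. For regular $h$, the boundary value of $\mathcal Th$ is $|D|h+ih'$.

\subsection{Organization of the paper}
Section~\ref{sec2} derives the flow force identities. Section~\ref{sec3} proves the uniform bounds and uniqueness at small speed. Section~\ref{sec4} proves compactness and Theorem~\ref{thm1-1}. Section~\ref{sec5} constructs the fold.

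\section{Flow force identities}\label{sec2}

Let $(Y,a,W)\in\mathscr S$. Then $\vartheta>0$ and $|\theta|<\pi/2$ in $\overline{\Pi_-}$, and $B=0$ becomes
\begin{equation}\label{2-1}
\theta'=\rho Y+\frac{q^2}{2\rho}-\frac{W^2}2\rho .
\end{equation}
As in \cite[Lemma 4.1]{DZ2}, Poisson's formula and $P=0$ give
\begin{equation}\label{2-2}
(r\alpha(r))'=\int_\R\frac{2rx^2\vartheta(x)}{\pi(r^2+x^2)^2}\,dx\in(0,2\alpha(r)),\qquad
aW=\frac{\Gamma}{4\pi\alpha}(r\alpha(r))'\big|_{r=a}.
\end{equation}
Hence $r\alpha(r)$ increases, $\alpha(r)/r$ decreases, and
\begin{equation}\label{2-3}
aW<\frac\Gamma{2\pi},\qquad |q|\le\frac\Gamma{\pi a},\qquad |q^2-W^2|\le\frac{\Gamma^2}{x^2+a^2}\quad\text{on }\R.
\end{equation}
Define
\[
\Phi=\tfrac12Y^2+\cos\theta-1\quad\text{on }\R,\qquad T=\frac{(q-WZ')^2}{2Z'}\quad\text{in }\overline{\Pi_-}\setminus\{-ia\}.
\]

\begin{lemma}\label{lem2-1}
In $\Pi_-$ we have
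\begin{equation}\label{2-4}
\mathcal T\Phi=\frac{q^2}{2Z'}+\frac{W^2}2Z'-W^2+\frac\beta{2\pi}\Bigl[\frac1{(z+ia)^2}+\frac1{(z-ia)^2}\Bigr],
\end{equation}
and on $\R$,
\begin{equation}\label{2-5}
m(D)Y+\mathcal N(Y)+\beta|D|k_a=0,\qquad \mathcal N(Y):=Y|D|Y+(Y'-\sin\theta)'+|D|\Phi .
\end{equation}
If $x_0>0$, $r>a$, and $\Lambda$ is the polygonal path $-ir\to x_0-ir\to x_0$, then
\begin{equation}\label{2-6}
\im\int_\Lambda T\,dz\le\Phi(x_0).
\end{equation}
\end{lemma}

Equation \eqref{2-5} is of Babenko type; compare \cite{Ba,IT} and \cite[Lemma 6.1]{DZ2}.

\begin{proof}
Multiplying \eqref{2-1} by $e^{-i\theta}$ gives
\[
\frac{q^2}{2Z'}+\frac{W^2}2Z'=(W^2-Y)\vartheta+(\sin\theta)'+i\Phi'\quad\text{on }\R.
\]
The principal part of $q^2/(2Z')$ at $-ia$ is
\[
-\frac{\beta}{2\pi(z+ia)^2}+\frac{\Gamma P}{2\pi i\alpha(z+ia)},
\]
and $P=0$. Thus both sides of \eqref{2-4} are holomorphic in $\Pi_-$, are continuous up to $\R$, vanish at infinity, and have imaginary part $\Phi'$ on $\R$. They therefore agree. On $\R$ the last term of \eqref{2-4} equals $-\beta|D|k_a$, so taking real parts gives \eqref{2-5}.

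We have $\zeta\to0$ at infinity and $|\zeta|\le C\|Y\|_{L^2}|y|^{-3/2}$. By dominated convergence in the arclength measured from $\R$, the integral of $|T|$ over large quarter circles tends to zero. Since $\im T=\Phi'$ on $\R$, Cauchy's theorem yields
\[
\Phi(x_0)=\int_r^\infty T(-it)\,dt+\im\int_\Lambda T\,dz .
\]
On the imaginary axis $q$ is real and $Z'>0$. Hence $T(-it)\ge0$, which proves \eqref{2-6}.
\end{proof}

\section{Uniform bounds and the deep-vortex end}\label{sec3}

In this section $(Y,a,W)\in\mathscr S$ is arbitrary. Unless stated otherwise, the constants $c,C>0$ depend only on $\Gamma$. Put $H=\|Y\|_{L^\infty}$.

\subsection{Amplitude and vortex depth}

\begin{lemma}\label{lem3-1}
We have $Y\le W^2/2$, $H\le C$ and $a\ge c$.
\end{lemma}

\begin{proof}
At a positive maximum of $Y$ we have $\kappa\ge0$, so $Y\le W^2/2<1$. Suppose that $H\ge1$. Then $Y(x_0)=-H$ for some $x_0$. Since $\mathcal Tk_a=-\pi^{-1}(z-ia)^{-2}$, identity \eqref{2-4} gives
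\[
\mathcal T(\Phi+\beta k_a)=\frac{W^2\zeta^2}{2Z'}+V,\qquad V:=\frac{q^2-W^2}{2Z'}-\frac{2i\beta az}{\pi(z^2+a^2)^2},
\]
and $V$ is holomorphic in $\Pi_-$.

For $y\le-2H$ we have $|\zeta|\le H/|y|\le\frac12$. As $\alpha(r)/r$ decreases, $\alpha\ge\frac12\min\{1,a/(2H)\}$, and so $\beta a\le C(a+H)$. If $|z+ia|\ge a/4$, then $|z^2+a^2|\ge c(|z|+a)^2$. Together with $aW\le C$, this gives
\[
|V|\le C(|z|+a)^{-2}\qquad\text{for }y\le-2H,\quad |z+ia|\ge a/4.
\]
If the disc $|z+ia|\le a/4$ meets $\{y\le-4H\}$, then it lies in $\{y\le-2H\}$, and the maximum principle extends the bound to the disc. Hence $|V|\le C/y^2$ for all $y\le-4H$. Integrating vertically, we obtain
\[
k_{4H}*(\Phi+\beta k_a)(x_0)=\int_{4H}^\infty\re\mathcal T(\Phi+\beta k_a)(x_0-ir)\,dr\le CH .
\]
Since $\Phi+\beta k_a\ge\frac12Y^2-2$, it follows that $k_{4H}*Y^2(x_0)\le CH$.

On the other hand, $\partial_r(k_r*Y)=1-\vartheta<1$, so $k_{H/2}*Y(x_0)\le-H/2$. Jensen's inequality and $k_{4H}\ge\frac18k_{H/2}$ give $k_{4H}*Y^2(x_0)\ge H^2/32$. Thus $H\le C$.

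Now $|\mathcal T\Phi|+|\zeta|\le C/|y|$. Evaluate \eqref{2-4} at $z=-2ia$, multiply by $a^2\alpha$, and use $2\alpha(2a)\ge\alpha$. This gives
\[
\frac{5\Gamma^2}{36\pi^2}-\Bigl(aW+\frac{\Gamma}{3\pi}\Bigr)^2\le Ca\alpha .
\]
The left side tends to $\Gamma^2/(36\pi^2)$ as $a\to0$, uniformly in $W$. So if $a$ is below a suitable constant, then $r\alpha(r)\ge a\alpha\ge c$ for all $r\ge a$. In that case
\[
c\log\frac1a\le\int_a^1\alpha(r)\,dr=\im\bigl(Z(-ia)-Z(-i)\bigr)\le1+2H,
\]
which bounds $a$ from below.
\end{proof}

\subsection{The conformal factor}
Since $\theta'=|D|\tau$, equation \eqref{2-1} is a nonlocal Liouville equation. In the blow-up theory of such equations \cite{DMR}, a bubble turns the tangent through $2\pi$, whereas a graph allows only $\pi$. Step 2 below is a direct form of this obstruction.

\begin{lemma}\label{lem3-2}
The estimates of Theorem~\ref{thm1-2}{\rm(i)} hold.
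\end{lemma}

\begin{proof}
\emph{Step 1: $\rho\le C$.} Let $(p_1,p_2)$ be the physical coordinates. Bernoulli's law gives $\kappa\le1+H$, that is, $d(\sin\theta)/dp_1\ge-(1+H)$ along the surface. Fix a surface point and the circle of radius $(1+H)^{-1}$ tangent there from below. Along the upper half of this circle equality holds. So the slope of the surface is at least that of the circle to the right of the contact point, and at most that of the circle to its left. The open disc and all its downward translates therefore lie in the fluid.

The function $h=-\im Z^{-1}$ is positive and harmonic in the fluid, and $h\ge-p_2-H$. Hence $h\ge1$ at distance $2H+1$ below the center of the disc. A Harnack chain gives $h\ge c$ at the center. Harnack's inequality in the disc then gives $1/\rho=|\nabla h|\ge c$ at the contact point.

\emph{Step 2: $|\theta'|\le C$.} Put $\omega=\frac12q^2e^\tau\ge0$ on $\R$. By \eqref{2-1} and Step 1, $\omega-C\le\theta'\le\omega$. Thus $\int_I\omega\le\pi+C$ on every interval $I$ of length at most one. Suppose that $\omega_0:=\sup\omega>1$. Since $\omega\to W^2/2<1$ at infinity, the supremum is attained at some $x_0\ge0$.

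The Cauchy--Riemann equations give $\partial_y\tau=k_{|y|}*\theta'$ and $\partial_x\tau=-\partial_y\theta$. Since $|\theta|<\pi/2$ and $\|k_r'\|_{L^1}=2/(\pi r)$,
\[
-C\le\partial_y\tau\le\min\{\omega_0,|y|^{-1}\},\qquad |\partial_x\tau|\le C|y|^{-1}.
\]
For $r=|x-x_0|\in[\omega_0^{-1},1]$, integrate along $x_0\to x_0-ir\to x-ir\to x$. We find
\[
\tau(x)\ge\tau(x_0)-\log(\omega_0r)-C,\qquad\text{so}\qquad
\omega(x)\ge\frac{c}{|x-x_0|}\frac{q(x)^2}{q(x_0)^2}.
\]
There is an interval $I$ of length $\min\{1,a/2\}\ge c$, with endpoint $x_0$, on which $|q|\ge\frac3{10}|q(x_0)|$. Indeed, $q$ increases on $[0,\infty)$, so for $q(x_0)>0$ we take $I$ to the right of $x_0$. For $q(x_0)<0$ we take $I$ to the left, noting that \eqref{2-3} gives $-q\ge(\frac45-\frac12)\Gamma/(\pi a)$ on $[-a/2,0]$. Consequently $c\log(\omega_0|I|)\le\pi+C$. Hence $\omega_0\le C$ and $|\theta'|\le C$.

\emph{Step 3: derivatives.} Now $|\partial_y\tau|\le C$, and $|\zeta|\le\frac12$ for $y\le-2H-1$. So $|\tau|\le C$ in $\overline{\Pi_-}$. If $\theta$ is bounded in $C^{j,1/2}(\R)$, then $|\nabla^{j+1}\theta|\le C_j|y|^{-1/2}$ in $\Pi_-$. The same then holds for $\tau$, so $\log Z'$ is bounded in $C^{j,1/2}(\overline{\Pi_-})$. Equation \eqref{2-1} now bounds $\theta$ in $C^{j+1,1/2}(\R)$. Induction gives all the $C^j$ bounds.

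\emph{Step 4: $aW\ge c$.} We have $k_{2H+1}*\vartheta\ge\frac12$ and $0<\vartheta\le C$. Hence there is $l=l(\Gamma)$ such that $\int_I\vartheta\ge c$ for every interval of length $l$. By \eqref{2-2}, $\alpha\le C$ and $a\ge c$,
\[
aW\ge c\sum_{j\ge1}\frac a{(a+jl)^2}\ge c .
\]

\emph{Step 5: Sobolev norms.} Write
\[
\theta'=\rho Y+W^2\sinh\tau+\frac{q^2-W^2}{2\rho},\qquad Y'=\rho\sin\theta .
\]
Here $\|q^2-W^2\|_{H^j}\le C_ja^{-3/2}\le C_jW^{3/2}$, and the conjugate functions $\tau,\theta$ have equal $H^j$ norms. Multiply the first equation by $Y\cos\theta$ and integrate by parts:
\[
c\|\theta\|_{L^2}^2\le\int\rho\sin^2\theta\,dx\le C\|Y\|_{L^2}\bigl(\|Y\|_{L^2}+\|\theta\|_{L^2}+W^{3/2}\bigr).
\]
Thus $\|\theta\|_{L^2}\le C(\|Y\|_{L^2}+W^{3/2})$. By Step 3 and the Leibniz rule, the two equations also give $\|(Y,\theta)\|_{H^{j+1}}\le C_j(\|(Y,\theta)\|_{H^j}+W^{3/2})$. Induction completes the proof.
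\end{proof}

\subsection{Uniqueness at small speed}
On $\R$, set
\[
U=|Y|+|\zeta|,\qquad f=U^2+\frac1{x^2+a^2}.
\]
We recast the problem in convolution form, in the spirit of Bona and Li \cite{BL}.

\begin{lemma}\label{lem3-3}
Let $W\le W_+<\sqrt2$. There is an even kernel $\mathcal K\ge0$, with $\|\mathcal K\|_{L^1}\le C_0$ and $\mathcal K\le C_0x^{-2}$, such that
\begin{equation}\label{3-1}
|Y|\le\mathcal K*f,\qquad U\le C_0f+\mathcal K*f .
\end{equation}
Here $C_0$ depends only on $\Gamma$ and $W_+$.
\end{lemma}

\begin{proof}
Let $N_1=\zeta-\log(1+\zeta)$. Its Fourier transform is supported in $\xi\le0$, and $\im N_1=Y'-\theta$. Write the right side of \eqref{2-1} as $Y-W^2|D|Y+N_0$. Lemma~\ref{lem3-2} and \eqref{2-3} give $|N_0|+|N_1|\le Cf$. Equation \eqref{2-1} becomes
\[
m(D)Y=-N_0-(\im N_1)'.
\]
Since $\hat\zeta=(|\xi|-\xi)\hat Y$, we also have
\[
\hat\zeta=\hat N_1+\frac{W^2|\xi|-1}{m}\hat N_1+\frac{\xi-|\xi|}m\hat N_0 .
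\]
The symbols $1/m$, $\xi/m$ and $|\xi|/m$ lie in $L^2$, and their second derivatives are finite measures, uniformly for $W\le W_+$. Their kernels therefore lie in $L^2$ and are $O(x^{-2})$, so they lie in $L^1$. Take for $\mathcal K$ a multiple of the sum of their moduli.
\end{proof}

\begin{lemma}\label{lem3-4}
For each sufficiently small $W$, there is at most one element of $\mathscr S$ with speed $W$.
\end{lemma}

\begin{proof}
Since $a\asymp W^{-1}$, we have $|q|\le CW$. At a negative minimum of $Y$ we have $\kappa\le0$, so $-Y\le q^2/(2\rho^2)$. Hence $H\le CW^2$. For $r>0$,
\[
|\zeta(x)|\le|\zeta(x-ir)|+Cr\le CW^2/r+Cr,
\]
and so $U\le CW$. By \eqref{3-1}, $\|U\|_{L^2}\le CW\|U\|_{L^2}+CW^{3/2}$. For small $W$, Lemma~\ref{lem3-2} now gives $\|Y\|_{H^3}\le CW^{3/2}$.

Let $(Y_1,a_1)$ and $(Y_2,a_2)$ be two solutions with speed $W$. The residual $B$ equals $m(D)Y+(q^2-W^2)/(2\rho^2)$ plus a smooth map $H^3\to H^1$ which is independent of $a$ and vanishes to second order at $Y=0$. Also $\|\partial_aq^2\|_{H^1}\le CW^{5/2}$. Subtracting the two equations gives
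\[
\|Y_1-Y_2\|_{H^3}\le CW^{5/2}|a_1-a_2|.
\]
We have $|E_a|D|^jh|\le C_ja^{-j-1/2}\|h\|_{L^2}$. On the segment joining the two solutions, it follows that $\partial_aP\ge cW^2$ and $|D_YP[h]|\le CW^{5/2}\|h\|_{L^2}$. Hence $cW^2|a_1-a_2|\le CW^5|a_1-a_2|$, and the solutions coincide.
\end{proof}

\section{Compactness and global alternatives}\label{sec4}

Consider a sequence as in Theorem~\ref{thm1-2}(iii), with $W_n\le W_+<\sqrt2$. Constants called $C_0$ depend only on $\Gamma$ and $W_+$. Fix $\varepsilon\in(0,1)$ so that $C_0\varepsilon\le\frac18$ for the finitely many such constants below. Other constants may depend on $\varepsilon$ and on the sequence, but not on $n$.

By dominated convergence, $\zeta_\infty=\mathcal TY_\infty$, and $\zeta_\infty(x-ir)\to0$ as $|x|\to\infty$ for each $r>0$. Since $\zeta_\infty$ is Lipschitz, $U_\infty\to0$ at infinity. Choose $R\ge1$ with $U_\infty<\varepsilon$ on $[R,\infty)$, and set
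\[
d_n=\inf\{x\ge R:U_n(x)\ge\varepsilon\}\in[R,\infty].
\]
Local convergence gives $d_n\to\infty$. We shall show that $d_n=\infty$ for large $n$. Until the end of Lemma~\ref{lem4-3}, \emph{assume that $d_n<\infty$ along a subsequence}. We pass to it, take $n$ large, and usually omit the index.

\subsection{Estimates across the gap}
Define
\[
\chi=\frac1{x^2+d^2},\qquad \delta=\int_\R\chi f\,dx,\qquad E=\{x:|x|\ge d,\ U(x)\ge\varepsilon/2\}.
\]

\begin{lemma}\label{lem4-1}
We have
\begin{gather}
cd^{-2}\le\delta\le C\int_E\chi\,dx\le C/d,\label{4-1}\\
U\le C_\lambda\delta\quad\text{on }[\lambda d,(1-\lambda)d]\quad\text{for each }\lambda\in(0,\tfrac12),\label{4-2}\\
|\zeta(z)|\le C\delta\,\frac{|z|^2+d^2}{y^2}\quad\text{in }\Pi_-,\qquad |\zeta(d/2+iy)|\le C\delta\quad\text{for }y\le0.\label{4-3}
\end{gather}
\end{lemma}

\begin{proof}
Splitting the integral $\int\mathcal K(t)\chi(x-t)\,dt$ at $|t|=(|x|+d)/2$ shows that $\mathcal K*\chi\le C_0\chi$. By \eqref{3-1} and the Cauchy--Schwarz inequality,
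\[
\int\chi|Y|\le C\delta,\qquad \int\chi U^2\le C_0\int\chi U^4+Cd^{-2}.
\]
Since $U(d)=\varepsilon$ and $U$ is uniformly Lipschitz, $\int_E\chi\ge cd^{-2}$. Outside $E\cup[-R,R]$ we have $U\le\varepsilon$, so that part of $\int\chi U^4$ can be absorbed on the left. This proves \eqref{4-1}.

For $1\le r\le d$, let $u(r)$ be the supremum of $U$ on $[R+r,d-r]$, with $u(r)=0$ if this set is empty. Let $x\in[R+2r,d-2r]$. If $|t-x|\le r$, then $f(t)\le u(r)^2+r^{-2}$. If $|t-x|>r$, then $(x-t)^{-2}\le5(d/r)^2\chi(t)$. Hence \eqref{3-1} and \eqref{4-1} give
\begin{equation}\label{4-4}
u(2r)\le C_0u(r)^2+C\delta d^2r^{-2}\le\tfrac18u(r)+C\delta d^2r^{-2}.
\end{equation}
By iteration, $r^2u(r)\le C\delta d^2$ for $r=1,2,4,\dots$. Taking $r\in[\lambda d/4,\lambda d/2]$ proves \eqref{4-2}.

The first bound in \eqref{4-3} follows from $\zeta=\mathcal TY$ and
\begin{equation}\label{4-5}
|\mathcal Th(z)|\le C\,\frac{|z|^2+d^2}{y^2}\int\chi|h| .
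\end{equation}
It implies the second for $y\le-d/4$. For the remaining range, put $r=d/4$ and consider
\[
\zeta(z)\bigl(1-(z-d/2)^2/r^2\bigr)^2
\]
on the lower half-disc $|z-d/2|\le r$. The second factor has modulus $4y^2/r^2$ on the arc, at most one on the diameter, and at least one on the vertical radius. The product is thus $O(\delta)$ on the boundary, and the maximum principle finishes the proof.
\end{proof}

\subsection{The rescaled flow}
The required sign comes from the pointwise identity \cite{To,CC}
\[
\mathcal Q(x):=Y|D|Y-\tfrac12|D|(Y^2)=\frac1{2\pi}\int_\R\frac{(Y(x)-Y(t))^2}{(x-t)^2}\,dt\ge0 .
\]

\begin{lemma}\label{lem4-2}
Along a subsequence, locally uniformly for $w\in\Pi_-$,
\[
\frac1\delta\Bigl(Z'-\frac qW\Bigr)\Big|_{z=wd}\longrightarrow F(w)=\frac{b_0}{w^2}+G(w),\qquad G(w)=\int\frac{1+t^2}{(w-t)^2}\,d\nu(t).
\]
Here $b_0\ge0$, and $\nu$ is a nonzero, finite, even, nonnegative measure on $\{|t|\ge1\}\cup\{\infty\}$. The integrand is $1$ at $t=\infty$.
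\end{lemma}

\begin{proof}
Equation \eqref{2-5} reads $m(D)Y=-\mathcal Q+f_1'-|D|f_2$, where
\[
f_1=(1-\rho)\sin\theta,\qquad f_2=\tfrac12Y^2+\Phi+\beta k_a,\qquad |f_1|+|f_2|\le Cf .
\]
Since $\mathcal T(h')=(\mathcal Th)'$ and $\mathcal T|D|h=i(\mathcal Th)'$, we get
\[
\zeta-iW^2\zeta'-\zeta''=-\mathcal T\mathcal Q+(\mathcal Tf_1-i\mathcal Tf_2)'.
\]
For $z/d$ in a compact subset of $\Pi_-$, the functions $\zeta,\mathcal Tf_1,\mathcal Tf_2$ are $O(\delta)$ by \eqref{4-5}. Their derivatives are $O(\delta/d)$ by Cauchy's estimates. Let $\nu_n$ be the image of $(\pi\delta)^{-1}\chi\mathcal Q\,dx$ under $x\mapsto t=x/d$. Then
\[
\frac{\zeta(wd)}\delta=\int\frac{1+t^2}{(w-t)^2}\,d\nu_n(t)+O(1/d).
\]
Since $||D|\chi|\le\chi/d$,
\[
\int\chi\mathcal Q=\int\chi Y|D|Y-\frac12\int Y^2|D|\chi\le C\delta .
\]
So a subsequence of $\nu_n$ converges weakly on the circle $\R\cup\{\infty\}$ to an even measure $\nu_\infty\ge0$.

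Let $\varphi\in C_c^\infty(0,1)$. We have $||D|\varphi|\le C/(1+t^2)$, so \eqref{4-2} gives in the same way
\[
\Bigl|\int\varphi(x/d)\mathcal Q\,dx\Bigr|\le Cd\delta^2+Cd\delta=o(d^2\delta).
\]
Thus $\nu_\infty$ has no mass on $0<|t|<1$.

Next, $\mathcal Q\ge c$ on $E$. Otherwise $\mathcal Q_n(x_n)\to0$ for some $x_n\in E_n$. By Lemma~\ref{lem3-2}, a subsequence of the translates by $x_n$ converges smoothly on compact sets, to $(\tilde Y,\tilde\zeta)$ say. Fatou's lemma shows that $\tilde Y$ is constant, so $\tilde\zeta=\mathcal T\tilde Y=0$. Since $q_n(\cdot+x_n)\to W_\infty$, equation \eqref{2-1} gives $\tilde Y=0$. This contradicts $U_n(x_n)\ge\varepsilon/2$.

By \eqref{4-1}, $\nu_n$ therefore has mass at least $c$ on the closed set $\{|t|\ge1\}\cup\{\infty\}$. The restriction $\nu$ of $\nu_\infty$ to this set is thus nonzero. Finally, $d^2\delta\ge c$, so along a subsequence
\[
\frac{W-q(wd)}{W\delta}=\frac{\Gamma a}{\pi W\delta(d^2w^2+a^2)}
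\]
converges to a nonnegative multiple of $w^{-2}$. Adding the atom of $\nu_\infty$ at $0$ to this multiple gives $b_0$.
\end{proof}

\subsection{The force balance}

\begin{lemma}\label{lem4-3}
For all large $n$, $d_n=\infty$.
\end{lemma}

\begin{proof}
Otherwise Lemmas~\ref{lem4-1} and \ref{lem4-2} apply. For $r>0$ let $\Lambda_r$ be the path $-ir\to\frac12-ir\to\frac12$. Apply \eqref{2-6} to the dilation of $\Lambda_r$ by $d$, and divide by $\frac12W^2d\delta^2$. By \eqref{4-2}, $\Phi(d/2)\le C\delta^2$, so the right side tends to zero. On the left, \eqref{4-3} and $\delta\to0$ allow dominated convergence. Hence
\[
\im\int_{\Lambda_r}F^2\,dw\le0\qquad\text{for every }r>0 .
\]
The function $G$ is holomorphic for $|\re w|<1$, bounded for $|\re w|\le\frac12$, and real on both axes. Deforming the path through $0$ gives
\[
\im\int_{\Lambda_r}G^2\,dw=\int_0^rG(-it)^2\,dt .
\]
The remainder $F^2-G^2=b_0^2w^{-4}+2b_0w^{-2}G$ is $O(|w|^{-2})$ and real on the real axis. On the line $w=\frac12+iy$, $y\in\R$, the functions $w^{-2}$ and $w^{-4}$ have integral zero, and residues give
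\[
\int_\R\frac{dy}{w^2(w-t)^2}=\begin{cases}4\pi/t^3,&t\ge1,\\0,&t\le-1.\end{cases}
\]
Letting $r\to\infty$, we obtain
\[
\int_0^\infty G(-it)^2\,dt+4\pi b_0\int_{[1,\infty)}\frac{1+t^2}{t^3}\,d\nu(t)\le0 .
\]
Both terms are nonnegative, and the first is positive because $G(0)>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1-2}]
Parts (i) and (ii) follow from Lemmas~\ref{lem3-2} and \ref{lem3-4}. For (iii), Lemma~\ref{lem4-3} gives $U\le\varepsilon$ for $|x|\ge R$ and large $n$. By \eqref{3-1}, $\|U\|_{L^2}\le C_0\varepsilon\|U\|_{L^2}+C$, so $\|f\|_{L^1}\le C$. For $u(r)=\sup_{|x|\ge R+r}U$, the splitting used for \eqref{4-4} now gives $u(2r)\le\frac18u(r)+Cr^{-2}$. Thus $U_n\le C/(1+x^2)$, and $Y_n\to Y_\infty$ in $L^2$. Part (i) bounds $Y_n$ in every $H^j$, and interpolation completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1-1}]
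The curve eventually leaves the initial arc, so $W(t)\ge W_1$ for large $t$ by Theorem~\ref{thm1-2}(ii). Part (i) and the Arzel\`a--Ascoli theorem give the locally convergent subsequences and the stated properties of their limits.

If $\|Y(t_n)\|_{L^2}$ is bounded, then $Y_\infty$ is Lipschitz and square integrable, so it decays. Part (iii) therefore excludes (II), and (I) holds.

Suppose that neither (b) nor (c) holds for a limit. By part (iii), $Y(t_n)$ converges in every $H^j$, so (I) forces $c_{Y(t_n)}\to0$. Then $\vartheta_\infty$ vanishes somewhere, while $|Z_\infty'|\ge c$. This is (a).

Finally, suppose that the quantity in \eqref{1-2} is bounded along some $t_n\to\infty$. Then $\vartheta=\rho\cos\theta\ge c$, and hence $\|Y\|_{L^2}\le C\|\eta\|_{L^2}\le C$. A local limit would satisfy none of (a)--(c). This proves \eqref{1-2}.
\end{proof}

\section{Existence of a simple fold}\label{sec5}

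Put $\epsilon=\Gamma/\sqrt{4\pi}$, so that $\beta=\epsilon^2/\alpha$. In this section $\epsilon$ is small, and constants are \emph{independent} of it. Let $\mathbb A$ be the space of even functions with $\|Y\|:=\|\langle\xi\rangle\hat Y\|_{L^1}<\infty$. It contains $H_{\rm e}^{s+2}$ continuously. We study small solutions in $\mathbb A$ of
\begin{equation}\label{5-1}
m(D)Y+\mathcal N(Y)+\beta|D|k_a=0,\qquad P=0 .
\end{equation}
Every element of $\mathscr S$ solves this system. The maps below are real on real arguments and extend holomorphically, so bounds on complex balls control their derivatives.

\subsection{Reduction to the resonant frequencies}
Let $\Sigma=\{\xi:||\xi|-1|\le\frac14\}$, and write $Y=v+w$ with $\hat v=1_\Sigma\hat Y$. For $0<W\le\sqrt2$ we have $m\ge(|\xi|-1)^2$. So for a small fixed $c_0>0$, we have $|m|\ge c\langle\xi\rangle^2$ off $\Sigma$ whenever $0<|W|<\sqrt2+c_0$ and $|\arg W|<c_0$. We restrict $W$ to this sector.

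\begin{lemma}\label{lem5-1}
There is $r_0>0$ such that, for real data with $\|v\|,\|w\|\le r_0$, system \eqref{5-1} is equivalent to $a=a(Y,W)$, $w=w(v,W)$ and
\begin{equation}\label{5-2}
m\hat v+\mathcal N_{\rm r}(v,W)+\mathcal E(v,W)=0\quad\text{on }\Sigma .
\end{equation}
These maps are holomorphic, $\mathcal N_{\rm r}$ is independent of $\epsilon$, and
\begin{gather*}
a=\frac\Gamma{4\pi W}\bigl(1+O(\|Y\|)\bigr),\qquad w=w_0+O(\epsilon),\qquad \|w_0\|\le C\|v\|^2,\\
\|\mathcal N_{\rm r}\|_{L^1}\le C\|v\|^3,\qquad
\mathcal E=\frac{\epsilon^2}{2\pi}\bigl(|\xi|e^{-a|\xi|}+O_{L^\infty}(\|v\|+\epsilon)\bigr).
\end{gather*}
Here $w_0(v,W)$ is the value of $w$ when the term $\beta|D|k_a$ is omitted.
\end{lemma}

\begin{proof}
With $a=\Gamma(1+\ell)/(4\pi W)$, the equation $P=0$ reads $\ell=aE_a(Y'')/\alpha$. Its right side is $O(\|Y\|)$, uniformly for $|\arg a|\le\pi/3$. For small $Y$ it is therefore a contraction on $|\ell|\le\frac14$, and this disc contains all real solutions. This defines $a(Y,W)$. The forcing $\mathcal F=\beta|D|k_a$ then satisfies
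\[
\hat{\mathcal F}=\frac{\epsilon^2|\xi|e^{-a|\xi|}}{2\pi\alpha},\qquad
\|\langle\xi\rangle^{-1}\hat{\mathcal F}\|_{L^1}\le C\epsilon,\qquad
\|\langle\xi\rangle^{-1}\hat{\mathcal F}\|_{L^\infty}\le C\epsilon^2 .
\]
Each term of $\mathcal N$ is a multiplier of order at most one, applied to a power series in $Y,Y',|D|Y$ that starts at degree two. For small $\|Y_1\|,\|Y_2\|\le r$ and $j\in\{1,\infty\}$, Young's inequality gives
\begin{equation}\label{5-3}
\bigl\|\langle\xi\rangle^{-1}(\mathcal N(Y_1)-\mathcal N(Y_2))^\wedge\bigr\|_{L^j}\le Cr\bigl\|\langle\xi\rangle(\hat Y_1-\hat Y_2)\bigr\|_{L^j}.
\end{equation}
Hence $\hat w=-1_{\R\setminus\Sigma}\,m^{-1}(\mathcal N(v+w)+\mathcal F)^\wedge$ is solved by contraction, with or without $\mathcal F$. This gives $w$ and $w_0$.

Now freeze $\mathcal F$ at its value on the solution and iterate from $w_0$. By \eqref{5-3}, the iteration contracts in both norms. Thus $\|w-w_0\|\le C\epsilon$ and $\|\langle\xi\rangle(\hat w-\hat w_0)\|_{L^\infty}\le C\epsilon^2$.

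Set $\mathcal N_{\rm r}=1_\Sigma\,\mathcal N(v+w_0)^\wedge$, and let $\mathcal E$ collect the other terms on $\Sigma$. The estimate for $\mathcal E$ follows from \eqref{5-3} with $j=\infty$. The quadratic part of $\mathcal N_{\rm r}$ vanishes because $\Sigma+\Sigma$ does not meet $\Sigma$.
\end{proof}

\begin{lemma}\label{lem5-2}
There are $c_1,\mu_1>0$ such that, if $W>0$ and $\lambda:=\sqrt{2-W^2}\ge\sqrt{\mu_1}\,\epsilon$, then \eqref{5-2} has exactly one solution with $\|v\|\le c_1\lambda$. It depends continuously on $W$ and satisfies $\|v\|\le c_1\lambda/2$.
\end{lemma}

\begin{proof}
Since $m=(|\xi|-1)^2+\lambda^2|\xi|$, we have $\|1/m\|_{L^\infty(\Sigma)}\le C\lambda^{-2}$ and $\|1/m\|_{L^1(\Sigma)}\le C\lambda^{-1}$. On $\|v\|\le2c_1\lambda$, the map $\hat v\mapsto-(\mathcal N_{\rm r}+\mathcal E)/m$ is thus bounded by $Cc_1^3\lambda+C\epsilon^2/\lambda$. This is at most $c_1\lambda/2$ for small $c_1$ and large $\mu_1$. By Cauchy's estimate, the map is a contraction on $\|v\|\le c_1\lambda$.
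\end{proof}

\subsection{The envelope equation}
Put $W^2=2-\epsilon^2\mu$. Let $\mathbb B$ be the space of functions $A(X)$ with $\hat A$ real and $\|\langle K\rangle^{1/2}\hat A(K)\|_{L^1}<\infty$. Thus $\bar A(X)=A(-X)$, and we use this formula to extend $\bar A$ to the complexification. Define $v_A$, with spectrum in $\Sigma$, by
\[
\hat v_A(\pm(1+\epsilon K))=\hat A(K)\qquad\text{for }|K|\le1/(4\epsilon).
\]
Then $\|v_A\|\le C\epsilon\|\hat A\|_{L^1}$. Equation \eqref{5-2} is equivalent to $\mathcal H_\epsilon(A,\mu)=0$, where
\[
\hat{\mathcal H}_\epsilon(K)=\hat A(K)+\frac{1_{\{|K|\le1/(4\epsilon)\}}}{K^2+\mu(1+\epsilon K)}\,\epsilon^{-2}(\mathcal N_{\rm r}+\mathcal E)(v_A,W)(1+\epsilon K).
\]

\begin{lemma}\label{lem5-3}
Let $\delta_0$ be the Dirac mass. Uniformly for $A$ in bounded sets and $\mu$ in compact subsets of $\{\re\mu>0\}$,
\[
\mathcal H_\epsilon=\mathcal H_0+O_{\mathbb B}(\epsilon^{1/2}),\qquad
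\mathcal H_0:=A+(\mu-\partial_X^2)^{-1}\bigl(\delta_0-\tfrac{11}2A^2\bar A\bigr).
\]
\end{lemma}

\begin{proof}
With $r=|D|Y$, the quadratic and cubic parts of $\mathcal N$ are
\[
\mathcal N_2=Yr+(Y'r)'+\tfrac12|D|(Y^2-Y'^2),\qquad
\mathcal N_3=(\tfrac12Y'^3-Y'r^2)'+|D|(Y'^2r).
\]
Up to $O_{L^1}(\|v\|^4)$, $\mathcal N_{\rm r}$ is the Fourier transform on $\Sigma$ of
\[
\mathcal N_3(v)+D\mathcal N_2(v)[w_2],\qquad w_2=-m(D)^{-1}\mathcal N_2(v).
\]
This is a trilinear multiplier whose symmetric symbol $S(\xi_1,\xi_2,\xi_3;W)$ is Lipschitz on $\Sigma^3$ and in $W$.

To evaluate it, take $v=\cos x$ and $W^2=2$. Then $\mathcal N_2(v)=\frac12(1+\cos2x)$ and $m(0)=m(2)=1$, so $w_2=-\frac12(1+\cos2x)$. The coefficient of $\cos x$ is $2e_0+e_2$ in $D\mathcal N_2(v)[e_0+e_2\cos2x]$, and $\frac18$ in $\mathcal N_3(v)$. The total is $-\frac32+\frac18=-\frac{11}8$. Hence $3S(1,1,-1;\sqrt2)=-\frac{11}2$.

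An output frequency in $[\frac34,\frac54]$ requires two positive inputs and one negative input. At the inputs $\pm(1+\epsilon K_j)$, freezing the symbol and removing the input cut-offs changes the multiplier by at most $C\epsilon^{1/2}\prod_j\langle K_j\rangle^{1/2}$. The quartic remainder contributes $O(\epsilon)$ in $L^1(dK)$. Therefore, for $|K|\le1/(4\epsilon)$,
\[
\epsilon^{-2}\mathcal N_{\rm r}(1+\epsilon K)=-\tfrac{11}2(A^2\bar A)^\wedge(K)+O_{L^1}(\epsilon^{1/2}).
\]
Since $a=O(\epsilon)$, we also have $\epsilon^{-2}\mathcal E(1+\epsilon K)=\frac1{2\pi}+O(\epsilon\langle K\rangle)$, and $\hat\delta_0=\frac1{2\pi}$. The denominator in $\mathcal H_\epsilon$ is $(K^2+\mu)(1+O(\epsilon))$. After multiplication by $\langle K\rangle^{1/2}/|K^2+\mu|$, all these errors are $O(\epsilon^{1/2})$ in $L^1$. So is the omitted tail $|K|>1/(4\epsilon)$.
\end{proof}

For $p>0$, the equation $\mathcal H_0=0$ has the solution
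\begin{equation}\label{5-4}
A_p=-\sqrt{\frac{4\mu}{11}}\sech\bigl(\sqrt\mu\,|X|+p\bigr),\qquad
\mu=\mu(p)=\frac{\sqrt{11}}4\Bigl(\sinh p+\frac1{\sinh p}\Bigr).
\end{equation}
The formula for $\mu$ is the jump condition $2A_p'(0+)=1$. We have $A_p\in\mathbb B$, since $\hat A_p=O(\langle K\rangle^{-2})$. The only critical point of $\mu(p)$ is a nondegenerate minimum at $p_\star=\operatorname{arsinh}1$, with $\mu(p_\star)=\sqrt{11}/2$.

\begin{lemma}\label{lem5-4}
Fix $0<p_0<p_\star<p_1$. For small $\epsilon$ there is a simple analytic arc $(A_p^\epsilon,\mu^\epsilon(p))$, $p\in[p_0,p_1]$, of zeros of $\mathcal H_\epsilon$, which converges to \eqref{5-4} in $C^2$. Near each of its interior points it is the whole zero set, and its tangent spans $\ker D\mathcal H_\epsilon$.
\end{lemma}

\begin{proof}
At $A_p$,
\[
D_A\mathcal H_0[h]=h-\tfrac{11}2(\mu-\partial_X^2)^{-1}\bigl(A_p^2(2h+\bar h)\bigr).
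\]
The second term is compact on $\mathbb B$, by the Kolmogorov--Riesz criterion in the variable $K$. A kernel element $h=h_1+ih_2$ is of class $C^2$ and decays, with $h_1$ even and $h_2$ odd, and
\[
h_1''=(\mu-\tfrac{33}2A_p^2)h_1,\qquad h_2''=(\mu-\tfrac{11}2A_p^2)h_2 .
\]
On $X>0$ the decaying solutions are the multiples of $A_p'$ and of $A_p$, respectively. The condition $h_2(0)=0$ forces $h_2=0$. The condition $h_1'(0)=0$ forces $h_1=0$ unless $A_p''(0+)=0$, that is, unless $p=p_\star$.

At $p_\star$ the kernel is spanned by $A_p'(|X|)$. The vector $\partial_\mu\mathcal H_0=(\mu-\partial_X^2)^{-1}A_p$ is not in the range, because
\[
\int_\R A_p(X)A_p'(|X|)\,dX=-A_p(0)^2\ne0 .
\]
So for every $p$, the full derivative $D\mathcal H_0$ is onto, and its kernel is spanned by the tangent to \eqref{5-4}.

Adjoin the equation $A(0)/\sqrt\mu=-\frac2{\sqrt{11}}\sech p$. Since $\sech'p\ne0$, the augmented system has an invertible derivative in $(A,\mu)$. By Lemma~\ref{lem5-3} and Cauchy's estimates, $\mathcal H_\epsilon\to\mathcal H_0$ with all derivatives. The implicit function theorem, applied uniformly on $[p_0,p_1]$, gives the arc and its local uniqueness. It is simple because $(A,\mu)$ determines $p$.
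\end{proof}

\subsection{The fold on the global curve}
We use three facts from \cite[Lemmas 2.6--2.8 and 6.1]{DZ2}, valid for $Y\in H_{\rm e}^{s+2}$ with $c_Y>0$, $a>0$ and $0<W<c_{\min}$.
\begin{itemize}
\item $D_YB$ is Fredholm of index zero, and $\mathscr D:=D_{(Y,a,W)}(B,P)$ is Fredholm of index one.
\item If $D_YB$ is invertible, then $\mathscr D$ is onto exactly when $(L,M)\ne(0,0)$.
\item The analytic functional
\[
\mathcal J_W=\int\Bigl(\tfrac12Y^2\vartheta+\rho-\vartheta-\tfrac12W^2Y|D|Y\Bigr)dx+\frac{\Gamma^2}{4\pi}\log(2a\alpha)-\Gamma Wa
\]
satisfies, with a bounded operator $\mathcal C_Y$ on $L^2$ depending smoothly on $Y$,
\begin{equation}\label{5-5}
D_{(Y,a)}\mathcal J_W[h,l]=\int B\,\mathcal C_Yh\,dx+\Gamma P\Bigl(\frac{E_ah}\alpha-l\Bigr).
\end{equation}
\end{itemize}
Direct differentiation shows that the $L^2$ gradient of $\mathcal J_W$ in $Y$ is the left side of \eqref{2-5}.

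\begin{proof}[Proof of Theorem~\ref{thm1-3}]
\emph{Step 1: the arc lies on $\gamma$.} By scaling,
\[
\mu^{-1/2}\|\hat A_p\|_{L^1}\le C\|\sech(|\cdot|+p)\|_{H^1}\to0\qquad\text{as }p\to\infty .
\]
Fix $p_0$, and take $p_1$ so large that $\mu(p_1)>\max\{\mu_1,\mu(p_0)\}$ and that, for small $\epsilon$, the endpoint $p=p_1$ of the arc lies in the ball of Lemma~\ref{lem5-2}. Let $\mathscr A$ be the branch of Lemma~\ref{lem5-2} from $W=0+$ to this endpoint, followed by the arc $p_1\ge p\ge p_0$. Then $\mathscr A$ is a simple arc, closed in $\mathbb A\times(0,\infty)\times(0,\sqrt2)$. Near each of its points, except the end $p=p_0$, it contains all solutions of \eqref{5-1}.

By Lemma~\ref{lem5-2}, $\gamma(t)\in\mathscr A$ for small $t$. By continuity, $\gamma$ stays in $\mathscr A$ until it reaches the end $p=p_0$. Suppose that it never does. Since $\liminf_{t\to\infty}W(t)>0$, some sequence $\gamma(t_n)$ with $t_n\to\infty$ converges to a point of $\mathscr A$. At this point $Y$ decays, $\vartheta\ge\frac12$ and $W<\sqrt2$, contrary to Theorem~\ref{thm1-1}. So $\gamma$ covers $\mathscr A$, and in particular $\mathscr A\subset\mathscr S$.

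The function $\mu^\epsilon$ has a nondegenerate minimum at a point tending to $p_\star$. There
\[
2-W_\star^2=\Bigl(\frac{\sqrt{11}}2+o(1)\Bigr)\frac{\Gamma^2}{4\pi},
\]
which is the stated formula in our units. Let a dot denote $d/dp$ at this point, so that $\dot W=0$ and $\ddot W<0$.

\emph{Step 2: the tangent.} Lemma~\ref{lem5-1} and Cauchy's estimates give $\|Y\|+\|\dot v\|=O(\epsilon)$ and $\|\dot w\|+|\dot a|=O(\epsilon^2)$. Put $b=2\partial_pA_p(0)|_{p_\star}>0$. The functions $\dot Y$ and $|D|\dot Y$ are $O(\epsilon)$ on $\R$, and both equal $\epsilon(b+o(1))$ for $|x|\le\epsilon^{1/2}$. That interval carries all but $o(1)$ of the mass of $k_a$. Hence
\begin{equation}\label{5-6}
E_a\dot Y/\alpha-\dot a=\epsilon(b+o(1))\ne0 .
\end{equation}

We claim that $\dot a\ne0$. Since $\alpha'(a)/\alpha=E_a\theta'$, the equations $P=0$ and \eqref{2-1} give, along $\mathscr A$,
\[
\frac{4\pi W}\Gamma-\frac1a=E_a\Bigl(\rho Y+\frac{q^2}{2\rho}-\frac{W^2}2\rho\Bigr).
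\]
We have $q(at)=W(1-4/(1+t^2))+o(1)$ uniformly in $t$. Thus $E_a(q^2)=3W^2+o(1)$, which tends to $6$. Also $\dot\rho=|D|\dot Y+O(\epsilon^2)$. If $\dot a=0$, differentiation would give
\[
0=\epsilon b\Bigl(1-\frac{W^2}2-\frac12E_a(q^2)+o(1)\Bigr)=\epsilon b(-3+o(1)),
\]
which is false.

\emph{Step 3: the fold is simple.} By \eqref{5-5}, every element of $\ker\mathscr D$ solves the linearization of \eqref{5-1}. By Lemmas~\ref{lem5-1} and \ref{lem5-4}, it is a multiple of $(\dot Y,\dot a,0)$. Since $\mathscr D$ has index one, this vector spans $\ker\mathscr D$, and $\mathscr D$ is onto.

Suppose that $D_YB[h]=0$. Differentiating \eqref{5-5} and using the symmetry of the Hessian, we get
\[
0=D^2\mathcal J_W[(\dot Y,\dot a),(h,0)]=\Gamma\,D_YP[h]\,\bigl(E_a\dot Y/\alpha-\dot a\bigr).
\]
By \eqref{5-6}, $(h,0,0)\in\ker\mathscr D$. Since $\dot a\ne0$, this forces $h=0$. Thus $D_YB$ is invertible.

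Now $L\dot a+M\dot W=0$ gives $L=0$, and surjectivity of $\mathscr D$ gives $M\ne0$. The nearby solutions form a curve $W=W(a)$, with $W'=0$ and $W''=-\partial_aL/M$ at our point. Since $W''\dot a^2=\ddot W<0$, we conclude that $\partial_aL\ne0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} K. I. Babenko, Some remarks on the theory of surface waves of finite amplitude, Soviet Math. Dokl. 35 (1987).
\bibitem{BL} J. L. Bona and Y. A. Li, Decay and analyticity of solitary waves, J. Math. Pures Appl. 76 (1997).
\bibitem{BGW} B. Buffoni, M. D. Groves and E. Wahl\'en, Fully localised three-dimensional gravity-capillary solitary waves on water of infinite depth, arXiv:2108.05973.
\bibitem{CVWW} R. M. Chen, K. Varholm, S. Walsh and M. H. Wheeler, Vortex-carrying solitary gravity waves of large amplitude, Comm. Math. Phys. (2025).
\bibitem{CWW} R. M. Chen, S. Walsh and M. H. Wheeler, Existence, nonexistence, and asymptotics of deep water solitary waves with localized vorticity, arXiv:1706.00147.
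\bibitem{CDAD} Y. Cho, J. D. Diorio, T. R. Akylas and J. H. Duncan, Resonantly forced gravity--capillary lumps on deep water. Part 2. Theoretical model, J. Fluid Mech. 672 (2011).
\bibitem{CC} A. C\'ordoba and D. C\'ordoba, A pointwise estimate for fractionary derivatives with applications to partial differential equations, Proc. Natl. Acad. Sci. USA 100 (2003).
\bibitem{DMR} F. Da Lio, L. Martinazzi and T. Rivi\`ere, Blow-up analysis of a nonlocal Liouville-type equation, Anal. PDE 8 (2015).
\bibitem{DZ1} L. Du and C. Zou, Capillary--gravity water waves with compactly supported vorticity I. Local constructions and regular drift, arXiv:2610.39149.
\bibitem{DZ2} L. Du and C. Zou, Capillary--gravity water waves with compactly supported vorticity II. Continuation and folds of the solution curve, arXiv:2610.39163.
\bibitem{Gr} M. D. Groves, An existence theory for gravity--capillary solitary water waves, Water Waves 3 (2021).
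\bibitem{HW} S. V. Haziot and M. H. Wheeler, Large-amplitude steady solitary water waves with constant vorticity, arXiv:2110.04901.
\bibitem{IT} M. Ifrim and D. Tataru, No solitary waves in 2-d gravity and capillary waves in deep water, arXiv:1808.07916.
\bibitem{KLW} V. Kozlov, E. Lokharu and M. H. Wheeler, Nonexistence of subcritical solitary waves, arXiv:2001.10447.
\bibitem{LH} M. S. Longuet-Higgins, Capillary--gravity waves of solitary type on deep water, J. Fluid Mech. 200 (1989).
\bibitem{PD} E. P\u{a}r\u{a}u and F. Dias, Nonlinear effects in the response of a floating ice plate to a moving load, J. Fluid Mech. 460 (2002).
\bibitem{SWZ} J. Shatah, S. Walsh and C. Zeng, Travelling water waves with compactly supported vorticity, Nonlinearity 26 (2013).
\bibitem{SlWZ} G. Slease, S. Walsh and R. Zhong, Existence and stability of capillary-gravity wave-borne vortices, arXiv:2609.29791.
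\bibitem{To} J. F. Toland, Stokes waves in Hardy spaces and as distributions, J. Math. Pures Appl. 79 (2000).
\bibitem{VD} J.-M. Vanden-Broeck and F. Dias, Gravity--capillary solitary waves in water of infinite depth and related free-surface flows, J. Fluid Mech. 240 (1992).
\bibitem{WW} E. Wahl\'en and J. Weber, Global bifurcation of capillary-gravity water waves with overhanging profiles and arbitrary vorticity, arXiv:2109.06070.
\bibitem{Wh} M. H. Wheeler, Integral and asymptotic properties of solitary waves in deep water, arXiv:1604.01092.
\end{thebibliography}

\end{document}
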